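\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\def\k{\Bbbk}
\def\P{{\mathbb P}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Equality in Green's hyperplane restriction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all cases of equality in Green's Hyperplane Restriction Theorem in characteristic zero. A space of forms attains Green's bound if and only if it is extremal for Macaulay's theorem in one of two precise senses, or is built by two elementary operations from an exceptional system. The exceptional systems are Togliatti's cubics, the Jacobian cubics of a pencil of conics, and one system in each degree attached to two skew lines. As consequences we obtain a persistence theorem for Green's bound and a common generalization of the known structure theorems for equality.
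\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two numerical theorems govern the value $h_d$ of the Hilbert function of a standard graded algebra $R/I$. Macaulay's theorem \cite{M} bounds $h_{d+1}$ in terms of $h_d$. Green's theorem \cite{G1} bounds $\ell_d=\dim[R/(I,L)]_d$ in terms of $h_d$, where $L$ is a general linear form. For Macaulay's bound, the meaning of equality is explained by Gotzmann's theorems \cite{Go}, which have many geometric applications (see \cite{BGM}). For Green's bound, equality has been understood only for special values of $h_d$ or under additional hypotheses.

Green's Theorems 3 and 4 in \cite{G1} treat the values of $h_d$ belonging to a linear space and to a plane curve. Boij and Zanello \cite{BZ} clarified the role of the characteristic in these results and used them to exclude Gorenstein sequences. Ahn, Geramita and Shin \cite{AGS} studied equality for ideals of closed subschemes. The closest work to ours is that of Ahn, Migliore and Shin \cite{AMS}. They settle the values belonging to a hypersurface in a linear space \cite[Theorem 3.2]{AMS}. They also show that equality in Green's theorem is equivalent to maximal growth when a numerical condition holds and multiplication by $L$ is injective in a suitable degree \cite[Theorem 3.5]{AMS}. In another direction, Kuzmanovski \cite{K} has improved Green's bound for ideals of large initial degree that contain a regular sequence.

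Here we solve the equality problem for every degree, every number of variables and every value of $h_d$, with no Lefschetz hypothesis. Our main result, Corollary \ref{main}, says that in characteristic zero Green's bound is attained in degree $d$ if and only if one of the following holds.
\begin{itemize}
\item[(A)] Once the socle in degree $d-1$ is factored out, $h_{d-1}$ has the least value that Macaulay's theorem permits, given $h_d$.
\item[(B)] The scheme defined by $[I]_d$ has the largest Hilbert polynomial that Macaulay's theorem permits, up to the constant term.
\item[(C)] The space $[I]_d$ is obtained, by adding variables and multiplying by forms, from one of
\[
\langle x^3,y^3,z^3,xyz\rangle,\qquad \{\Jac(q_1,q_2,q): q\in\k[x,y,z]_2\},\qquad [(x_0,x_1)^{r}+(x_2,x_3)^2]_{r}.
\]
Here $r\ge2$, and $q_1,q_2$ are conics for which the second space has dimension four and no common factor.
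\end{itemize}
So extremal behavior for Green's theorem always comes from extremal behavior for Macaulay's theorem, apart from an explicit list.

The first system in (C) is due to Togliatti \cite{T}, and it is a standard example of the failure of the weak Lefschetz property \cite{V}, \cite{MMO}. Spaces of four plane cubics that become dependent on every line were studied in \cite{V} and, as maps taking lines to plane curves, in \cite{PT}, where the second system occurs as the dual of a quadratic map. We do not use those classifications. What is new in (C) is that no other exception exists in any degree or dimension.

Section \ref{background} collects the tools. In Section \ref{macgreen} we restrict multiplication by linear forms to a pencil, in the manner of Kronecker's theory of matrix pencils, and obtain a refinement of Green's inequality (Lemma \ref{pencil}). This leads to Theorem \ref{dichotomy}, which gives (A) or (B) for all but a special set of values of $h_d$. From it we derive a persistence theorem (Corollary \ref{persist}) and explicit equations generalizing Green's Theorems 3 and 4 (Corollary \ref{flags}). In Section \ref{exceptions} we classify the remaining spaces by projective geometry (Theorem \ref{classify}).

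We close with a word on the characteristic. Sections \ref{background} and \ref{macgreen} hold in characteristic zero and in characteristic $p>d$. Example \ref{frob} shows that Theorem \ref{dichotomy} fails for every $p\le d$. Section \ref{exceptions} is proved only in characteristic zero.

\section{Background}\label{background}

Let $R=\k[x_0,\dots,x_n]$ with $n\ge1$, let $\m=(x_0,\dots,x_n)$, and fix $d\ge 1$. The field $\k$ is algebraically closed, of characteristic zero or greater than $d$. Green's theorem in degree $d$ involves only $[I]_d$, so we work with a subspace $V\subseteq R_d$.

\begin{nota}
We write $L$ for a general linear form, $H\subset\P^n$ for its hyperplane, and $V|_H$ for the image of $V$ in $[R/(L)]_d$. We set
\[
h=\codim V,\qquad \ell=\codim V|_H .
\]
The scheme defined by $V$ is $X$, and its Hilbert polynomial is $P_X$. We put $(V:L^k)=\{g\in R_{d-k}: L^kg\in V\}$ and $(V:\m)=\{g\in R_{d-1}:R_1g\subseteq V\}$.
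\end{nota}

\begin{defn}
The \emph{$d$-binomial expansion} of $h>0$ is the unique expression
\[
h=\binom{a_d}{d}+\dots+\binom{a_e}{e},\qquad a_d>\dots>a_e\ge e\ge1 .
\]
With the convention $\binom ab=0$ for $b<0$ or $a<b$, we define
\[
h^+=\sum_i\binom{a_i+1}{i+1},\qquad \gamma(h)=\sum_i\binom{a_i-1}{i},\qquad \partial^kh=\sum_i\binom{a_i-k}{i-k},
\]
and $\partial h=\partial^1h$. We let $P_h(t)$ be the polynomial $\sum_i\binom{a_i+t-d}{a_i-i}$. All of these are zero for $h=0$.

Let $m$ be the number of terms with $a_i=i$. They are the terms with $e\le i\le j$, where $j=e+m-1$. We put $h^\flat=h-m$.
\end{defn}

Note that $m\le j$, with equality if and only if $e=1$. For $h^\flat\le h'\le h$ we have $\gamma(h')=\gamma(h)$ and $P_{h'}=P_h-(h-h')$. If $\gamma(h)>0$, its expansion is $\sum_{i>j}\binom{a_i-1}{i}$, which ends at the index $j+1$. Pascal's rule gives
\begin{equation}\label{pascal}
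h=\gamma(h)+\partial h,\qquad \sum_{k=r}^d\partial^k\gamma(h)=\partial^r h^\flat,\qquad P_h(t)-P_h(t-1)=P_{\gamma(h)}(t).
\end{equation}

\begin{thm}[\cite{M}, \cite{G1}]
\begin{itemize}
\item[(a)] {\rm Macaulay's theorem:} $\codim R_1V\le h^+$.
\item[(b)] {\rm Green's theorem:} $\ell\le\gamma(h)$.
\end{itemize}
\end{thm}

We call $V$ a \emph{Gotzmann space} if equality holds in (a).

\begin{thm}[\cite{Go}; see {\cite[Section 4.3]{BH}}]\label{gotz}
\begin{itemize}
\item[(a)] If $V$ is a Gotzmann space, then so is $R_1V$.
\item[(b)] The Hilbert polynomial of a closed subscheme $Y\subseteq \P^n$ has a unique expression $\sum_{r=1}^s\binom{t+b_r-r+1}{b_r}$ with $b_1\ge\dots\ge b_s\ge0$, and $I_Y$ is $s$-regular.
\end{itemize}
\end{thm}

The polynomial $P_h$ has the form in (b) with $s\le d$. Hence the Gotzmann spaces of codimension $h$ in $R_d$ are exactly the spaces $[I_Y]_d$ with $P_Y=P_h$.

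We also need Macaulay's theorem read downwards.

\begin{lem}\label{down}
Let $h_0,\dots,h_d=h>0$ be the first values of the Hilbert function of a standard graded algebra. Then $h_{d-k}\ge\partial^kh$ for $0\le k\le d$. If equality holds for some $k$ with $1\le k<e$, then $h_{d-1}=\partial h$ and $h_d=h_{d-1}^+$.
\end{lem}

\begin{proof}
The cases $k=0$ and $k=d$ are clear. Otherwise, the $k$-fold iterate of Macaulay's bound, starting in degree $d-k$, is strictly increasing and sends $\sum_{i>k}\binom{a_i-k}{i-k}$ to $\sum_{i>k}\binom{a_i}{i}$. If $k\ge e$, these two numbers are $\partial^kh-1$ and a number smaller than $h$. If $k<e$, they are $\partial^kh$ and $h$, and then $h_{d-k}=\partial^kh$ forces maximal growth at every step.
\end{proof}

We use inverse systems throughout. Let $E=R_1^*$, so that $\P^n=\P(E)$, and let $R$ act on the symmetric powers $S^iE$ by differentiation. Put
\[
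W=V^\perp\subseteq S^dE,\qquad K_L=W\cap\ker L .
\]
Then $\dim W=h$. The space $K_L$ is the inverse system of $V|_H$, so it has dimension $\ell$. We have $L^kW=(V:L^k)^\perp$ and $R_1W=(V:\m)^\perp$, and a point $[u]$ lies on $X$ if and only if $u^d\in W$. For $0\ne K\subseteq S^dE$, the numbers $\dim R_{d-i}K$ form the Hilbert function of $R/\Ann K$, and $R_{d-1}K$ is the smallest subspace $E'$ with $K\subseteq S^dE'$.

The next lemma is known. It is a form of the strong stability of generic initial ideals (see \cite{G2}). We include the short proof.

\begin{lem}\label{deriv}
Suppose $W\neq0$, and put $K_L^{(k)}=L^kW\cap\ker L$.
\begin{itemize}
\item[(a)] $R_kK_L\subseteq K_L^{(k)}$, and $h=\sum_{k=0}^d\dim K_L^{(k)}\ge\sum_{k=0}^d\dim R_kK_L$.
\item[(b)] The numbers $\dim L^{d-i}W$, $0\le i\le d$, are the first values of the Hilbert function of a standard graded algebra.
\end{itemize}
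\end{lem}

\begin{proof}
Let $k<d$, and let $F\in W$ satisfy $L^{k+1}F=0$. Near a general $L$, the kernels of $L^{k+1}$ on $W$ form a vector bundle. So for each $M\in R_1$ there is $F'\in W$ with $(L+tM)^{k+1}(F+tF')\equiv0 \pmod{t^2}$. This says that $(k+1)ML^kF=-L^{k+1}F'$. Hence $R_1K_L^{(k)}\subseteq K_L^{(k+1)}$. Since $\dim K_L^{(k)}=\dim L^kW-\dim L^{k+1}W$, part (a) follows.

It also follows that the spaces $K_L^{(k)}$ form the inverse system of a standard graded algebra $B$ with $\dim B_{d-k}=\dim K_L^{(k)}$. The numbers in (b) are values of the Hilbert function of $B[t]$.
\end{proof}

\section{From equality in Green's theorem to equality in Macaulay's theorem}\label{macgreen}

We first name the kinds of extremal behavior that will occur.

\begin{defn}
The space $V$ is \emph{extremal} if $\ell=\gamma(h)$, or equivalently if $\dim LW=\partial h$. It is
\begin{itemize}
\item of \emph{type} (A) if $\codim(V:\m)=\partial h$;
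\item of \emph{type} (B) if it is contained in a Gotzmann space of codimension at least $h^\flat$;
\item \emph{exceptional} if it is extremal but of neither type.
\end{itemize}
\end{defn}

The following lemma shows that both types are extremal, and that they agree with conditions (A) and (B) of the introduction.

\begin{lem}\label{types}
\begin{itemize}
\item[(a)] $V$ is of type {\rm (A)} if and only if it is extremal and $(V:L)$ does not depend on the general form $L$.
\item[(b)] The following conditions are equivalent.
\begin{itemize}
\item[(i)] $V$ is extremal and $V|_H$ is a Gotzmann space.
\item[(ii)] $P_h-P_X$ is constant.
\item[(iii)] $V$ is of type {\rm (B)}.
\end{itemize}
\end{itemize}
\end{lem}

\begin{proof}
Green's theorem gives $\partial h\le\dim LW\le\dim R_1W$. The second inequality is an equality exactly when $LW$ is independent of $L$. This proves (a).

Assume (i). The scheme defined by $V|_H$ is $X\cap H$, so $P_X(t)-P_X(t-1)=P_{\gamma(h)}(t)$. Now (ii) follows from \eqref{pascal}.

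Assume (ii). In the expression of Theorem \ref{gotz}(b), the nonconstant terms are determined by the first difference of the polynomial. Hence $P_X=P_{h^\flat}+m'$ with $m'\ge0$, and Macaulay's theorem gives $m'\le m$. So $P_X=P_{h^\flat+m'}$, and $[I_X]_d$ is a Gotzmann space of codimension $h^\flat+m'$ containing $V$.

Assume (iii), say $V\subseteq[I_Y]_d$ with $P_Y=P_{h'}$ and $h^\flat\le h'\le h$. The subscheme $Y\cap H$ of $H$ has Hilbert polynomial $P_{\gamma(h)}$. So its ideal in degree $d$ is a Gotzmann space of codimension $\gamma(h)$. This space contains $V|_H$, and by Green's theorem it equals $V|_H$.
\end{proof}

The main new tool is a lower bound for $h$ with an extra term that measures how $(V:L)$ moves with $L$.

\begin{lem}\label{pencil}
Let $L,M$ be general linear forms. Let $\epsilon\geq 0$ be the degree of the map from $\P^1$ to a Grassmannian that extends $t\mapsto (L+tM)W$. Then
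\[
h\ \ge\ \epsilon+\sum_{k=0}^d\dim M^kK_L .
\]
If $\epsilon=0$, then $LW=R_1W$.
\end{lem}

\begin{proof}
The pencil gives a map of sheaves $W\otimes\O(-1)\to S^{d-1}E\otimes\O$ on $\P^1$. Its kernel is a subbundle $\bigoplus_{i=1}^\ell\O(-\eta_i-1)$ with $\eta_i\ge0$. Its image is contained in a subbundle of the same rank and of degree $-\epsilon$. Comparing degrees gives
\[
h\ge\epsilon+\sum_{i=1}^\ell(\eta_i+1).
\]
A summand $\O(-\eta-1)$ corresponds to a polynomial $F(t)=F_0+tF_1+\dots+t^\eta F_\eta$ with coefficients in $W$ and $(L+tM)F(t)=0$. The constant terms of these $\ell$ polynomials form a basis of $K_L$. We have $MF_r=-LF_{r+1}$ for $r<\eta$, and $MF_\eta=0$. Therefore
\[
M^{\eta+1}F_0=\pm L^\eta MF_\eta=0 .
\]
It follows that $\dim M^kK_L\le\#\{i:\eta_i\ge k\}$. Summing over $k$ proves the inequality. If $\epsilon=0$, then $LW=MW$ for general $M$, so $LW=R_1W$.
\end{proof}

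\begin{thm}\label{dichotomy}
Let $V$ be extremal, with $h>0$.
\begin{itemize}
\item[(a)] If $a_e>e$, then $V$ is of type {\rm (A)}, and $\dim R_kW=\partial^kh$ for $0\le k\le d$.
\item[(b)] If $e\ge2$, then $V$ is of type {\rm (B)}.
\item[(c)] If $V$ is exceptional, then $n\ge 2$ and the following hold.
\begin{itemize}
\item[(i)] We have $1\le j<d$, and the expansion of $h$ ends with $\binom{j+2}{j+1}+\binom jj+\dots+\binom11$.
\item[(ii)] We have $K_L^{(k)}=R_kK_L$ for all $k$. This space has dimension $\partial^k\ell+1$ for $1\le k\le j$, and dimension $\partial^k\ell$ for the other values of $k$.
\item[(iii)] The space $V|_H$ is of type {\rm (B)}.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
If $\ell=0$, then $a_e=e$ and $V$ is of type (B), so there is nothing to prove. Assume $\ell>0$, which means $j<d$. For a general $M\in R_1$ put
\[
\mu_k=\dim M^kK_L,\qquad\rho_k=\dim R_kK_L,\qquad \nu_k=\dim K_L^{(k)} .
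\]
Read from $k=d$ down to $k=0$, both $(\mu_k)$ and $(\rho_k)$ are Hilbert functions ending in $\ell$. For $(\mu_k)$ this is Lemma \ref{deriv}(b) applied to $K_L$. By Lemmas \ref{down} and \ref{deriv} and by \eqref{pascal},
\begin{equation}\label{chain}
\partial^k\ell\le\mu_k\le\rho_k\le \nu_k,\qquad \sum_k\partial^k\ell=h-m,\qquad\sum_k\nu_k=h .
\end{equation}

(a) Here $m=0$, so every inequality in \eqref{chain} is an equality. Lemma \ref{pencil} gives $LW=R_1W$, so $V$ is of type (A). By induction $R_kW=L^kW$. This space has dimension $\sum_{r\ge k}\nu_r=\partial^kh$.

(b) Suppose that $\rho_k=\partial^k\ell$ for some $k$ with $1\le k\le j$. The expansion of $\ell$ ends at the index $j+1$. So by Lemma \ref{down}, $R/\Ann K_L$ has maximal growth from degree $d-1$ to degree $d$. Thus $V|_H$ is generated by a Gotzmann space of degree $d-1$. By Theorem \ref{gotz}(a) it is a Gotzmann space, and $V$ is of type (B).

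Hence, if $V$ is not of type (B), then $\rho_k>\partial^k\ell$ for $1\le k\le j$. By \eqref{chain} this forces $m\ge j$. So $m=j$, that is, $e=1$. This proves (b). It also shows that in this situation $\rho_k=\nu_k$ for all $k$, with the values stated in (c)(ii).

(c) Let $V$ be exceptional. We have just seen that $e=1$ and that (ii) holds. By (a) we have $j=m\ge1$. Also $n\ge2$, because $V|_H$ is always a Gotzmann space when $n=1$.

Since $V$ is not of type (A), Lemma \ref{pencil} gives $\sum\mu_k<h=\sum\rho_k$. By (ii), it follows that $\mu_k=\partial^k\ell$ for some $k$ with $1\le k\le j$. Lemma \ref{down} now gives $\mu_1=\partial\ell$, which says that $V|_H$ is extremal. The expansion of $\ell$ ends at the index $j+1\ge2$, so (b) applies to $V|_H$ and yields (iii).

Finally, if $a_{j+1}>j+2$ then $\ell^\flat=\ell$, and (iii) says that $V|_H$ is a Gotzmann space. Then $V$ would be of type (B). So $a_{j+1}=j+2$, which proves (i).
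\end{proof}

Our first consequence is an analogue of Gotzmann's persistence theorem. The condition $e\ge2$ is the numerical hypothesis of \cite[Theorem 3.5]{AMS}, and no injectivity is assumed.

\begin{cor}\label{persist}
Let $J$ be a homogeneous ideal generated in degrees $\le d$. Suppose that $h=\dim[R/J]_d$ is positive and has $e\ge2$.
\begin{itemize}
\item[(a)] Green's theorem is sharp for $R/J$ in degree $d$ if and only if the Hilbert polynomial of $R/J$ differs from $P_h$ by a constant. In this case $\dim[J^{\rm sat}/J]_d\le m$, and Green's theorem is sharp for $R/J$ in every degree $t\ge d$.
\item[(b)] If $a_e>e$, then Green's theorem is sharp in degree $d$ if and only if $R/J$ has maximal growth from degree $d$ to degree $d+1$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem \ref{dichotomy}(b) and Lemma \ref{types} to $V=[J]_d$. This gives the equivalence in (a), and also (b), since there $h^\flat=h$. If $V$ is extremal, then $P_X=P_{h'}$ with $h^\flat\le h'\le h$, so $\dim[J^{\rm sat}/J]_d=h-h'\le m$. For $t\ge d$, the space $[J]_t$ lies in the Gotzmann space $[I_X]_t$, and its codimension lies between $P_{h'}(t)$ and $P_h(t)$. Since $P_h(t)^\flat=P_{h^\flat}(t)\le P_{h'}(t)$, the space $[J]_t$ is of type (B).
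\end{proof}

\begin{cor}\label{level}
Suppose that $R/I$ has no socle in degrees less than $d$, as is the case for a level or Gorenstein algebra of socle degree at least $d$. If the expansion of $h_d$ has $a_e>e$, then either $\ell_d<\gamma(h_d)$, or $h_i=\partial^{d-i}h_d$ for all $i\le d$.
\end{cor}

\begin{proof}
The hypothesis gives $h_i=\dim R_{d-i}W$ for $V=[I]_d$. Now use Theorem \ref{dichotomy}(a).
\end{proof}

For instance, $h_3=19$ and $\ell_3=9$ force such an algebra to begin with $(1,4,10,19)$. This recovers the first of the three cases in the analysis of $(1,19,17,19,1)$ in \cite{AMS}.

Next we describe two operations on spaces of forms. To \emph{add variables} to $V_1\subseteq[R/\p]_d$, where $\p$ is generated by linear forms, is to pass to its preimage $V\subseteq R_d$. To \emph{multiply} $0\ne V_1\subseteq R_{d_1}$ by a nonzero form $f$ is to pass to $V=fV_1$.

\begin{lem}\label{ops}
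Let $V$ be obtained from $V_1$ by one of these operations, in positive degrees. Then $V$ is extremal, of type {\rm (A)}, or of type {\rm (B)} if and only if $V_1$ has the same property.
\end{lem}

\begin{proof}
Adding variables does not change $W$, $\ell$, $R_1W$ or $X$. Now let $V=fV_1$, and use the subscript $1$ for the invariants of $V_1$. Then
\[
h=\sum_{i=d_1+1}^d\binom{n-1+i}{i}+h_1,\qquad \ell=\sum_{i=d_1+1}^d\binom{n-2+i}{i}+\ell_1 .
\]
Since $h_1<\binom{n+d_1}{d_1}$, the expansion of $h$ consists of the displayed terms followed by the expansion of $h_1$. So $\gamma(h)-\ell=\gamma(h_1)-\ell_1$. Moreover $(V:L)=f(V_1:L)$, and $(P_h-P_X)(t)=(P_{h_1}-P_{X_1})(t-\deg f)$. The claim follows from Lemma \ref{types}.
\end{proof}

When no term of the expansion equals $1$ and $e\geq 2$, we can write down all extremal spaces.

\begin{cor}\label{flags}
Suppose that $V\ne0$ and $a_e>e\ge2$. Let $c_1>\dots>c_s$ be the distinct values of $a_i-i$, and let $\delta_r$ be the number of times that $c_r$ occurs. Then $V$ is extremal if and only if
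\[
V=\big[\p_1+f_1\p_2+f_1f_2\p_3+\dots+f_1\cdots f_{s-1}\p_s+(f_1\cdots f_s)\big]_d ,
\]
where $\p_1\subset\dots\subset\p_s$ are the ideals of linear subspaces of $\P^n$ of dimensions $c_1+1,\dots,c_s+1$, and $f_r\notin\p_r$ is a form of degree $\delta_r$.
\end{cor}

\begin{proof}
Such spaces are extremal by Lemma \ref{ops}. Conversely, let $V$ be extremal. By Theorem \ref{dichotomy}(a), $\dim R_{d-1}W=\partial^{d-1}h\le c_1+2$. Since $V\neq 0$ we have $n\ge c_1+1$, so after removing variables we may assume $n=c_1+1$. By Theorem \ref{dichotomy}(b), $P_X=P_h$. Thus $X$ has dimension $n-1$ and degree $\delta_1$, and $V=f_1V_1$ with $\deg f_1=\delta_1$. The space $V_1$ is extremal, and its codimension is the sum of the remaining terms of the expansion. If $s=1$ then $V_1=R_{d-\delta_1}$. Otherwise we conclude by induction on $s$.
\end{proof}

\begin{rem}
The schemes in Corollary \ref{flags} are residual flags in the sense of Skjelnes and Smith \cite{SS}, who met them in the classification of smooth Hilbert schemes. The case $s=1$ gives Green's Theorems 3 and 4 and \cite[Theorem 3.2]{AMS} when $e\ge2$. When $e=1$, those results follow from Theorem \ref{dichotomy}(a), which determines the number of variables in $W$.

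No normal form of this kind can be expected for types (A) and (B) in general. Every space with $1\le\dim V\le n$ is of type (A), and for every closed subscheme $Y$ the space $[I_Y]_d$ is of type (B) for large $d$.
\end{rem}

\begin{exmp}\label{frob}
Suppose, in this example only, that the characteristic is a prime $p\le d$. Let $n\ge2$ and $V=f\cdot\langle x_0^p,\dots,x_n^p\rangle$ with $\deg f=d-p$. Then $h=\sum_{i=2}^d\binom{n-1+i}{i}$, so $a_e>e=2$. Since $fL^p\in V$, we have $\dim V|_H=n$, and $V$ is extremal. But $(V:\m)=0$, and $X$ is a hypersurface of degree $d-p<d-1$. So $V$ is of neither type. The case $p=d=2$ appears in \cite{BZ}.
\end{exmp}

\section{Classification of the exceptional spaces}\label{exceptions}

From now on $\k$ has characteristic zero. We begin with the examples. Each has degree $d$ and codimension
\[
h=2d=\binom{d+1}{d}+\binom{d-1}{d-1}+\dots+\binom11 .
\]
So $\gamma(h)=1$, and such a space is extremal as soon as $\ell\ge1$. Type (B) would require $X$ to be one-dimensional.

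\begin{exmp}\label{three}
(i) The \emph{Togliatti system} is $V=\langle x^3,y^3,z^3,xyz\rangle\subset\k[x,y,z]_3$. The form $L=ax+by+cz$ divides $a^3x^3+b^3y^3+c^3z^3-3abc\,xyz$, so $\ell\ge1$. The quotient varies with $L$ and $X$ is empty, so $V$ is exceptional.

(ii) For conics $q_1,q_2\in\k[x,y,z]_2$, let $D$ be the derivation $\Jac(q_1,q_2,\,\cdot\,)$ given by the Jacobian determinant. We call $V=D(R_2)$ a \emph{Jacobian system} if it has dimension four and no common factor. For example, $q_1=x^2-y^2$ and $q_2=y^2-z^2$ give
\[
V=\langle xyz,\ x(y^2+z^2),\ y(x^2+z^2),\ z(x^2+y^2)\rangle .
\]
A Jacobian system is spanned by the forms $L\cdot D(L)$, so $\ell\ge1$. Because there is no common factor, $X$ is finite and $(V:L)=\langle D(L)\rangle$ varies with $L$. So $V$ is exceptional.

(iii) For $d\ge2$, the \emph{scroll system} is $V=[(x_0,x_1)^d+(x_2,x_3)^2]_d\subset\k[x_0,\dots,x_3]_d$. Here $E=U_1\oplus U_2$ with $\dim U_i=2$, and $W=S^{d-1}U_1\cdot U_2$. If $u\in U_1$ and $v\in U_2$ are killed by $L$, then $u^{d-1}v\in K_L$, so $\ell\ge1$. The scheme $X$ is empty and $\dim R_1W=3d-2>2d-1=\partial h$. So $V$ is exceptional.
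\end{exmp}

\begin{thm}\label{classify}
A space is exceptional if and only if, up to a change of coordinates, it is obtained from the Togliatti system, a Jacobian system or a scroll system by repeatedly adding variables and multiplying by forms.
\end{thm}

\begin{proof}
One direction follows from Example \ref{three} and Lemma \ref{ops}. For the other, Lemma \ref{ops} lets us assume that the exceptional space $V$ is \emph{primitive}: it has no common factor, and $W$ does not lie in $S^dE'$ for a proper subspace $E'\subset E$. We show that $V$ is then one of the systems in Example \ref{three}.

Let $\Omega\subset R_1$ be a dense open set on which Theorem \ref{dichotomy}(c)(ii) holds. Put
\[
c=a_d-d\ge1,\qquad E_L=R_{d-1}K_L .
\]
We have $\partial^{d-1}\ell=c+1$ if $j<d-1$, and $\partial^{d-1}\ell=c$ if $j=d-1$. So Theorem \ref{dichotomy}(c)(ii) and Lemma \ref{deriv} give, for $L\in\Omega$,
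\begin{equation}\label{tight}
\dim E_L=c+1,\qquad K_L^{(k)}=R_kK_L\subseteq S^{d-k}E_L,\qquad h=\sum_{k=0}^d\dim R_kK_L .
\end{equation}
Let $W'$ be the sum of the spaces $K_L$ for $L$ in any dense open subset of $\Omega$. Lemma \ref{deriv}(a), applied to $W'$, gives $\dim W'\ge h$. Hence
\begin{equation}\label{span}
W=\sum_L K_L\qquad\text{and}\qquad E=\sum_L E_L .
\end{equation}
We will twice use a standard fact: if an irreducible variety of positive dimension spans $\P(\Pi)$, then its general hyperplane section spans $\P(\Pi)\cap H$.

\medskip\noindent
{\bfseries\itshape Case 1: $c\ge2$.} We show that this case does not occur. By Theorem \ref{dichotomy}(c)(iii), the Hilbert polynomial of $X\cap H$ differs by a constant from $P_\ell$, which has degree $c-1\ge1$. So $X$ has an irreducible component $Z$ of dimension $c$, which we take to be reduced. Let $\P(\Pi)$ be its span.

If $[u]\in Z\cap H$, then $u^d\in K_L$, and so $u\in E_L$. Therefore $\Gamma_L=\Pi\cap\ker L$ lies in $E_L$, and $\dim\Pi\le c+2$. If $\dim\Pi=c+2$, then $E_L=\Gamma_L$, and $E=\Pi$ by \eqref{span}. Then $Z$ is a hypersurface, and $V$ has a common factor. This is a contradiction.

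So $Z=\P(\Pi)$ with $\dim\Pi=c+1$. Then $S^d\Pi\subseteq W$, and $\Gamma_L$ is a hyperplane of $E_L$. Since $Z$ is not a hypersurface, $\dim E\ge c+3$. Fix a general $L_0$. The space $\Pi+E_{L_0}$ has dimension $c+2$, so some nonzero linear form $x$ vanishes on it. By \eqref{span}, $x$ does not vanish on $E_L$ for general $L$, and thus $E_L\cap\ker x=\Gamma_L$. As $S^d\Gamma_L\subseteq K_L$, the kernel of $x$ on $R_kK_L$ is exactly $S^{d-k}\Gamma_L$.

We apply Lemma \ref{deriv}(a) to $xW$, whose intersection with $\ker L$ contains $xK_L$. Using \eqref{tight} we get
\[
\dim xW\ \ge\ \sum_{k=0}^d\big(\dim R_kK_L-\dim S^{d-k}\Gamma_L\big)\ =\ h-\dim S^d\Pi .
\]
Hence $W\cap\ker x=S^d\Pi$. But $x$ kills $K_{L_0}$, so $E_{L_0}\subseteq\Pi\cap\ker L_0$. The latter space has dimension $c$, which contradicts \eqref{tight}.

\medskip
We conclude that $c=1$. Thus $\ell=d-j$ and $\partial^k\ell=\min(\ell,d-k+1)$, and $\Lambda_L=\P(E_L)$ is a line contained in $H$.

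\medskip\noindent
{\bfseries\itshape Case 2: $c=1$ and $n\ge3$.} Call $[u]$ a \emph{root} if $u$ divides a nonzero element of $K_L$ for some $L\in\Omega$. The elements of $K_L$ are binary forms in $E_L$, so they are products of roots.

\medskip\noindent\underline{Claim}: if $[u]$ is a root, $L'\in\Omega$ and $L'(u)=0$, then $u\in E_{L'}$.

\medskip
Write the given element of $K_L$ as $u^aG$, with $a\geq 1$ and $u\nmid G$. Since $L(u)=0$, the forms $L'$ in the claim make up a nonempty open subset of a hyperplane of $R_1$. The conclusion is a closed condition on this set, so we may assume that the scalar $(L')^{d-a}G$ is nonzero. Then $(L')^{d-a}(u^aG)$ is a nonzero multiple of $u^a$. It lies in $K_{L'}^{(d-a)}\subseteq S^aE_{L'}$, and the claim follows.

If $\ell\ge2$, every point of $\Lambda_L$ is a root. The claim then shows that $\Lambda_L$ meets $\Lambda_{L'}$ for all $L,L'\in\Omega$. Lines that meet pairwise are concurrent or coplanar. The lines $\Lambda_L$ are not concurrent, because $\Lambda_L\subset H$. They are not coplanar, by \eqref{span}. Hence $\ell=1$ and $h=2d$. Write $K_L=\langle F_L\rangle$. As $\dim E_L=2$, the form $F_L$ has at least two distinct roots.

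Let $Y$ be the union of the positive-dimensional components of the closure of the constructible set of roots. For general $L$, the set $Y\cap H$ contains the roots of $F_L$, and by the claim it lies in $\Lambda_L$. If a component of $Y$ were not a line, it would therefore span a plane containing $\Lambda_L$ for every general $L$. This contradicts \eqref{span}. So $Y$ is a union of at least two lines.

If $\P(U_1)$ and $\P(U_2)$ are any two of these lines, then $\Lambda_L$ joins their points of intersection with $H$. By \eqref{span} and $n\ge3$, we get $E=U_1\oplus U_2$. The lines $\Lambda_L$ thus form a two-dimensional family. There is no third line in $Y$, since the lines meeting three pairwise skew lines form a one-dimensional family.

Hence for general $L$ we have $F_L=u^av^b$, where $u\in U_1$ and $v\in U_2$ are general, and $a,b\ge1$ are fixed with $a+b=d$. By \eqref{span}, $W=S^aU_1\cdot S^bU_2$. Then $(a+1)(b+1)=2(a+b)$, that is, $(a-1)(b-1)=0$. So $V$ is a scroll system.

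\medskip\noindent
{\bfseries\itshape Case 3: $c=1$ and $n=2$.} The space $(V:L^k)|_H$ is the annihilator of $K_L^{(k)}$. By Theorem \ref{dichotomy}(c)(ii), its dimension is $j+1$ for $k=0$, is $j-k$ for $1\le k\le j$, and is zero for $k>j$. Therefore
\[
\dim V=\binom{j+1}2+1,\qquad \dim(V:L)=\binom j2 .
\]
Since $V$ is not of type (A), we have $(V:L)\neq0$, so $j\ge2$. The space $(V:L^{j-1})$ is spanned by one form $g_L$, which has degree $\ell+1$ and is not divisible by $L$. We choose $g_L$ so that its coefficients are coprime forms in $L$, of degree $\kappa$ say. Then $\Phi(L)=L^{j-1}g_L$ is a polynomial map from $R_1$ to $V$. Let $Z_L\subset H$ be the scheme $L=g_L=0$, of length $\ell+1\ge2$. Let $\phi$ be the rational map on $\P^2$ given by $V$. It has no base point on $H$.

\medskip
(a) \emph{The map $\phi$ contracts $Z_L$ to a point that moves with $L$.}
Let $T_L\subseteq V$ be the span of the partial derivatives of $\Phi$ at $L$ of order at most $j-1$. For $M\in R_1$ and $i\le j-1$, the coefficient of $t^i$ in $\Phi(L+tM)$ is
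\[
\binom{j-1}{i}L^{j-1-i}M^ig_L\pmod{L^{j-i}} .
\]
So $\dim T_L\ge\binom{j+1}2$, and $T_L|_H=g_L\cdot[R/(L)]_{j-1}$. Since $V$ has no base point on $H$, it follows that $T_L$ is a hyperplane of $V$, and that it consists of all the forms in $V$ vanishing on $Z_L$. Thus $\phi$ maps the scheme $Z_L$ to the reduced point corresponding to $T_L$.

Suppose that $T_L$ were independent of $L$. Then it would have a common factor $g$ of degree $\ell+1$, and by dimension it would equal $gR_{j-1}$. This gives $(V:L)=gR_{j-2}$, so $V$ would be of type (A). Hence $T_L$ moves.

\medskip
(b) \emph{The map $\phi$ is generically finite of degree at least two, and $Z_L$ is a reduced subscheme of a general fiber.}
If the image of $\phi$ were a curve, then $H$ would dominate it, and $V\to V|_H$ would be injective. But $(V:L)\ne0$. So $\phi$ is generically finite.

Consider a component of $\{(z,[L]):z\in Z_L\}$ that dominates the dual plane. Its image in $\P^2$ is not a point. Suppose that the image is a curve $C$. Then a general member consists of a general point $z\in C$ and a general line through $z$. By (a), $\phi$ is not constant on $C$. So $d\phi_z\ne0$, and the fiber of $\phi$ through $z$ is finite. A general line through $z$ therefore meets this fiber only in the reduced point $z$. This is impossible, because $Z_L$ has length at least two.

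So every point of $Z_L$ is a general point of $\P^2$. The map $\phi$ is unramified at such points, and (b) follows.

\medskip
(c) \emph{We have $\ell=1$, $j=2$ and $d=3$.}
Let $\beta(M)$ be the class in $V/T_L\cong\k$ of the coefficient of $t^j$ in $\Phi(L+tM)$. It is a form of degree $j$ in $M$. If $\beta$ were zero for general $L$, the derivatives of order $j$ of $\Phi$ would lie in $T_L$, and $T_L$ would be constant. So $\beta\ne0$.

For each $z\in Z_L$, evaluation at $z$ is a nonzero functional on $V/T_L$, and
\[
\Phi(L+tM)(z)=t^{j-1}M(z)^{j-1}g_{L+tM}(z).
\]
Hence $\beta(M)$ is divisible by $M(z)^{j-1}$. By (b) there are $\ell+1$ distinct points $z$, so $(\ell+1)(j-1)\le j$. As $j\ge2$ and $\ell\ge1$, this proves (c).

\medskip
Now $V$ is a four-dimensional space of cubics. By (a), it is spanned by the forms $Lg_L$. Since $(V:L)=\langle g_L\rangle$, the number $\epsilon$ of Lemma \ref{pencil} equals $\kappa$. That lemma and \eqref{chain} give $\kappa\le6-4=2$. Also $\kappa\neq0$, because $V$ is not of type (A). Two possibilities remain.

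\medskip
(d) \emph{If $\kappa=1$, then $V$ is a Jacobian system.}
The linear map $L\mapsto g_L$ extends to a derivation $D$ of $R$, and $D(L^2)=2Lg_L$. So $V=D(R_2)$, and $D$ kills two linearly independent conics $q_1,q_2$. These are algebraically independent, so $\Jac(q_1,q_2,\,\cdot\,)=\lambda D$ for some nonzero rational function $\lambda$ of degree zero. The coefficients of $D$ are coprime, because $V$ has no common factor. Hence $\lambda$ is a polynomial, and so a constant.

\medskip
(e) \emph{If $\kappa=2$, then $V$ is the Togliatti system.}
The form $L(z)g_L(z)$ has bidegree $(3,3)$ in $(z,L)$ and has rank four. As $z$ varies, it spans a four-dimensional space $V^*$ of cubics on the dual plane. By our choice of $g_L$, this space has no common factor. It contains a multiple of a general linear form $z$, with cofactor $L\mapsto g_L(z)$. So $V^*$ is extremal and not of type (B). The cofactor varies with $z$, since otherwise $V$ would have a common factor. Thus $V^*$ is exceptional. It is primitive, since its codimension $6$ exceeds the dimension of the space of binary cubics.

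By (b), applied to $V^*$, the map $[L]\mapsto[Lg_L]$ has degree at least two. So for general $L$ there is $[L']\neq[L]$ with $[Lg_L]=[L'g_{L'}]$. It follows that $Lg_L$ is a product of three linear forms.

By the Lefschetz principle we may assume $\k=\mathbb C$. Write $Z_L=\{z,z'\}$. By (b), there is a germ of biholomorphic map $\sigma$ with $\sigma(z)=z'$ and $\phi\circ\sigma=\phi$. Let $L_1=0$ be a general line passing near $z$. The cubic $L_1g_{L_1}\in V$ vanishes on this line, and hence on its image under $\sigma$. Since this cubic is a union of lines, $\sigma$ takes lines to lines. By the local form of the fundamental theorem of projective geometry, $\sigma$ is a projective transformation.

The projective transformations with $\phi\circ\sigma=\phi$ form a finite group, so $\sigma$ is diagonalizable. If it had a repeated eigenvalue, the line $H$ joining $z$ and $\sigma(z)$ would pass through the isolated fixed point of $\sigma$. A general $H$ avoids these finitely many points. So we may take $\sigma$ to be diagonal, with three distinct eigenvalues, in coordinates $x_0,x_1,x_2$.

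Since $\phi\circ\sigma=\phi$ and $V$ has no common factor, $V$ lies in one eigenspace of $\sigma$ on $R_3$. Two monomials with quotient $x_i/x_k$, $i\neq k$, have different eigenvalues. So an eigenspace contains at most one monomial from each of the three sets $x_i^2\{x_0,x_1,x_2\}$. An eigenspace of dimension at least four must therefore contain $x_0x_1x_2$, and then it contains no monomial $x_i^2x_k$ with $i\ne k$. Hence $V=\langle x_0^3,x_1^3,x_2^3,x_0x_1x_2\rangle$.
\end{proof}

Together with Lemma \ref{types}, this gives the result stated in the introduction.

\begin{cor}\label{main}
Let $\k$ have characteristic zero, and let $I\subset R$ be a homogeneous ideal. Put $h=\dim[R/I]_d$, and let $X$ be the scheme defined by $[I]_d$. Green's theorem is sharp for $R/I$ in degree $d$ if and only if one of the following holds.
\begin{itemize}
\item[(A)] $\dim[R/(I:\m)]_{d-1}=\partial h$.
\item[(B)] $P_h-P_X$ is constant.
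\item[(C)] $[I]_d$ is obtained from the Togliatti system, a Jacobian system or a scroll system by adding variables and multiplying by forms.
\end{itemize}
Condition {\rm (C)} excludes the other two.
\end{cor}

\begin{rem}
The proof of Lemma \ref{ops} shows how the two operations change the binomial expansion. It follows that (C) occurs for a given $h$ and some $n$ exactly when the expansion of $h$ ends with $\binom{j+2}{j+1}+\binom jj+\dots+\binom11$ for some $j\ge1$, and either $j=2$ or no other term has the form $\binom{i+1}{i}$.
\end{rem}

For basepoint free systems the answer is especially short. Green's theorem is always sharp when $h\le d$, since then $\gamma(h)=0$, so we exclude that case.

\begin{cor}
Suppose that $\k$ has characteristic zero, that $[I]_d$ is basepoint free, and that $h>d$. Then Green's theorem is sharp in degree $d$ if and only if either $e=1$ and $\dim[R/(I:\m)]_{d-1}=\partial h$, or $[I]_d$ is obtained from the Togliatti system or a scroll system by adding variables.
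\end{cor}

\begin{proof}
Since $h>d$, the polynomial $P_h$ is not constant, so (B) is impossible. By Theorem \ref{dichotomy}(b), sharpness then forces $e=1$. Multiplying by a form of positive degree creates base points. A Jacobian system also has base points, since it vanishes at the singular points of the singular conics in its pencil. The result now follows from Corollary \ref{main}.
\end{proof}

\end{document}
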